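# $L^2$-harmonic forms on stable minimal hypersurfaces: Tanno's question and sharper vanishing theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanno asked whether a complete stable minimal hypersurface $\Sigma^m\subset\mathbb R^{m+1}$ can carry a nonzero $L^2$-harmonic $p$-form. We show that it can, even if $\Sigma$ is area-minimizing. Together with known vanishing results, our examples decide the question for all but eight pairs $(m,p)$. For the middle degree we construct smooth entire area-minimizing hypersurfaces with nonzero intersection form. We also strengthen the vanishing theorems of Bei and Pipoli for forms and spinors.

## 1. Introduction

Hypersurfaces are connected and have no boundary. A two-sided minimal immersion $\Sigma^m\to M^{m+1}$ is *stable* if
$$\int_\Sigma V\phi^2\le\int_\Sigma|\nabla\phi|^2\quad\text{for all }\phi\in C_c^\infty(\Sigma),\qquad V=|A|^2+\operatorname{Ric}_M(\nu,\nu).$$
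Let $\mathcal H^p(\Sigma)$ be the space of $L^2$-harmonic $p$-forms. For $I\subset\{1,\dots,m\}$, let $K_I$ be the sum of the principal curvatures with indices in $I$.

### Previous results

Tanno [Ta] asked whether $\mathcal H^p(\Sigma)$ can be nonzero when $\Sigma\subset\mathbb R^{m+1}$ is complete, oriented, stable and minimal.

It vanishes for $p=0,m$ because the volume is infinite, and for $p=1,m-1$ by Palmer [Pa]. Tanno proved vanishing for $m\le4$. Vanishing for $m\le6$ now follows from the stable Bernstein theorem. See [CL, CMR, CLMS, Maz], and the recent preprint of Hong, Li and Wang [HLW] for $m=6$.

For general $m$ and $2\le p\le m/2$, the best result I know is that of Bei and Pipoli [BP]. They assume $K_I^2\le|A|^2$ whenever $|I|=p$. They prove $\mathcal H^p(\Sigma)=0$, apart from a totally geodesic case, if $M$ has nonnegative curvature operator (or a slightly more general lower bound). They also prove vanishing for $m\ge6$ if $0<a\le\sec_M\le b$ and $b/a$ is at most
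$$\varepsilon_{m,p}=1+\frac{3\,(p(m-p)+m)}{2p(m-p)(\lceil m/2\rceil-1)},\qquad\text{or, when }p=2,\qquad c_m=1+\frac{3(3m-4)}{4(\lfloor m/2\rfloor-1)}.$$
If $M$ has nonnegative scalar curvature, they show that $L^2$-harmonic spinors on $\Sigma$ have constant length, and hence vanish if the volume is infinite.

To my knowledge, Tanno's question was open for every $m\ge7$ and $2\le p\le m-2$.

### New results

**Theorem A.** *Let $m\ge7$ and $2\le p\le m-2$, and suppose $(m,p)$ is not one of*
$$(7,2),\ (7,5),\ (8,4),\ (10,5),\ (12,6),\ (14,7),\ (16,8),\ (18,9).$$
*Then there is a smooth, properly embedded, area-minimizing hypersurface $\Sigma^m\subset\mathbb R^{m+1}$ with $\mathcal H^p(\Sigma)\ne0$.*

These hypersurfaces are complete, oriented and stable. Thus for all $m\ge19$, and all odd $m\ge9$, **nonzero $L^2$-harmonic $p$-forms occur exactly in the degrees $2\le p\le m-2$.** I do not settle the eight listed pairs.

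For $p\neq m/2$ the hypersurfaces are classical, and what is new is the observation that they carry such forms. The middle degree needs a new construction, which takes up most of the paper.

Theorem A shows that the hypothesis on $K_I$ in [BP] cannot be deleted for any $m\ge7$. It can, however, be weakened, and so can the pinching.

**Theorem B.** *Let $\Sigma^m\to M^{m+1}$ be a complete two-sided stable minimal immersion, and let $2\le p\le m/2$. Suppose that*
$$K_I^2\le c\,|A|^2\ \text{ whenever }|I|=p,\qquad\text{for a constant }\ 1\le c<1+\frac1{m-p}.\tag{1}$$

1. *Suppose the curvature operator satisfies $\mathcal R_M\ge\gamma$, with $p(m-p)\gamma+c\operatorname{Ric}_M(\nu,\nu)\ge0$. If $\mathcal H^p(\Sigma)\neq0$, then $\Sigma$ is compact and totally geodesic, $\operatorname{Ric}_M(\nu,\nu)=0$, and all forms in $\mathcal H^p(\Sigma)$ are parallel.*
2. *Put $\ell=\lfloor m/2\rfloor$ and $\Lambda=\min\{\tfrac23(m-p)(\ell-1),\ p-2+\tfrac23(p-1)(\ell-1)\}$. If $0<a\le\sec_M\le b$ and*
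$$\frac ba\le1+\frac{p(m-p)+cm}{p\Lambda},\tag{2}$$
*then $\mathcal H^p(\Sigma)=0$.*

The case $c=1$ contains all three parts of the theorem of [BP] on forms, and any $c>1$ improves each part. For fixed $p$ and $m\to\infty$, the bound (2) tends to $1+\frac{3(p+1)}{p(p-1)}$, whereas $\varepsilon_{m,p}\to1$. Minimality gives $K_I^2\le\frac{p(m-p)}m|A|^2$. So (1) is automatic for $m\le5$, while the hypothesis of [BP] is automatic only for $m\le4$.

For spinors, the assumption of infinite volume can be replaced by noncompactness.

**Theorem C.** *Let $\Sigma\to M$ be a complete two-sided stable minimal hypersurface with a spin structure, and suppose $\operatorname{scal}_M\ge0$. If $\Sigma$ has a nonzero $L^2$-harmonic spinor, then the spinor is parallel and $\Sigma$ is compact, Ricci-flat and totally geodesic.*

## 2. Proofs of Theorems B and C

We use a standard Bochner argument; compare [BP, Vi].

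**Lemma 2.1.** *Let $\Sigma$ be complete and stable. Let $\sigma\not\equiv0$ be a smooth $L^2$ section of a bundle with metric connection, with $\nabla^*\nabla\sigma+W\sigma=0$. Suppose $|\nabla\sigma|^2\ge c_0|\nabla|\sigma||^2$ and $W+cV\ge0$, where $0<c<c_0$. Then $\sigma$ is parallel, $V\equiv0$, and $\Sigma$ has finite volume.*

*Proof.* Put $u=|\sigma|$ and let $\phi\ge0$ be a cutoff function. Pair the equation with $\phi^2\sigma$ and apply stability to $\phi u$. This gives
$$(c_0-c)\int\phi^2|\nabla u|^2\le2(c+1)\int\phi u|\nabla\phi||\nabla u|+c\int u^2|\nabla\phi|^2 .$$
Hence $\int\phi^2|\nabla u|^2\le C\int u^2|\nabla\phi|^2$. Let $\phi\to1$ with $\|\nabla\phi\|_\infty\to0$. Then $u$ is constant, so the volume is finite.

The Bochner formula now gives $|\nabla\sigma|^2=-\langle W\sigma,\sigma\rangle\le cVu^2$, so $V\ge0$. Stability, with the same cutoffs, gives $\int V\le0$. Thus $V=0$ and $\nabla\sigma=0$. ∎

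*Proof of Theorem C.* Here $W=\frac14\operatorname{scal}_\Sigma$. The Gauss equation gives $W+\frac12V=\frac14(\operatorname{scal}_M+|A|^2)\ge0$. Apply Lemma 2.1 with $c=\frac12$ and $c_0=1$. A parallel spinor forces $\operatorname{Ric}_\Sigma=0$. Then $W=V=0$, so $A=0$. A complete manifold with nonnegative Ricci curvature and finite volume is compact [Ya]. ∎

*Proof of Theorem B.* A form in $\mathcal H^p(\Sigma)$ is closed and coclosed. It therefore satisfies the refined Kato inequality with $c_0=1+\frac1{m-p}$ [CGH].

For an algebraic curvature tensor $R$ with curvature operator $\mathcal R$, the Weitzenböck endomorphism on $p$-forms is given by
$$\langle W(R)\omega,\omega\rangle=\sum_{|H|=p-2}T(\iota_H\omega),\qquad T(\xi)=\frac1{p-1}\sum_{i,j}\operatorname{Ric}_{ij}\langle\iota_i\xi,\iota_j\xi\rangle-2\langle\mathcal R\xi,\xi\rangle .$$
Here $H$ runs over increasing multi-indices, so $\sum_H|\iota_H\omega|^2=\binom p2|\omega|^2$. By [GM], $\mathcal R\ge\gamma$ implies $W(R)\ge p(m-p)\gamma$.

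Let $\bar R$ be the ambient curvature tensor restricted to $T\Sigma$. By the Gauss equation, $W(R_\Sigma)-W(\bar R)$ has eigenvalues $K_IK_{I^c}=-K_I^2$. By (1), Lemma 2.1 applies as soon as
$$W(\bar R)+c\operatorname{Ric}_M(\nu,\nu)\ge0.\tag{3}$$

In case 1, (3) holds by [GM]. Also $\operatorname{Ric}_M(\nu,\nu)\ge0$, whatever the sign of $\gamma$. So $V=0$ gives $A=0$ and $\operatorname{Ric}_M(\nu,\nu)=0$. Then $\gamma\ge0$, so $\operatorname{Ric}_\Sigma\ge0$, and $\Sigma$ is compact by [Ya].

In case 2, subtract the tensor of constant curvature $a$ from $\bar R$. The remainder $R$ has sectional curvatures in $[0,D]$, where $D=b-a$. Write a 2-form as $\xi=\sum_{j\le\ell}\xi_j\,e^{2j-1}\wedge e^{2j}$ in an orthonormal basis. Let $s_j$ be the sectional curvature of $R$ on the $j$-th plane. Berger's inequality [Be] says $|R_{ijkl}|\le\frac23D$ for distinct indices. Therefore
$$\Big|\langle\mathcal R\xi,\xi\rangle-\sum s_j\xi_j^2\Big|\le\tfrac23(\ell-1)D|\xi|^2 .$$
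By [GM], $W(R)\ge-\frac23p(m-p)(\ell-1)D$. Since $\sum\operatorname{Ric}_{ij}\langle\iota_i\xi,\iota_j\xi\rangle\ge2\sum s_j\xi_j^2$, we also have
$$T(\xi)\ge-2D\Big(\frac{p-2}{p-1}+\frac23(\ell-1)\Big)|\xi|^2 .$$
Together these give $W(R)\ge-p\Lambda D$. The left side of (3) is thus at least $(p(m-p)+cm)a-p\Lambda D$, which is nonnegative by (2). Since $V>0$, Lemma 2.1 gives $\mathcal H^p(\Sigma)=0$. ∎

## 3. Theorem A for $p\ne m/2$

By the Hodge star we may assume $m/2<p\le m-2$. Consider the cone over $S^{m-p-1}\times S^p$,
$$\{(x,y)\in\mathbb R^{m-p}\times\mathbb R^{p+1}:\ p|x|^2=(m-p-1)|y|^2\}.$$
By results of Lawson and Simões, it is area-minimizing if $m\ge8$ or $(m,p)=(7,4)$; see [La, Da].

By Hardt and Simon [HS, Theorem 2.1], the region $\{p|x|^2<(m-p-1)|y|^2\}$ contains a unique area-minimizing boundary $\Sigma$ at distance $1$ from the origin. It is smooth and properly embedded. By uniqueness it is $SO(p+1)$-invariant. So it is a warped product $\Sigma_0\times_vS^p$, where $v=|y|\ge c(1+|(x,y)|)$ for some $c>0$.

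Let $\omega$ be the pullback of the volume form of $S^p$. It is closed. Its Hodge dual $\pm v^{-p}\operatorname{vol}_{\Sigma_0}$ is pulled back from a top-degree form on $\Sigma_0$, so it is closed too. Finally, $|\omega|^2=v^{-2p}$, and minimizing boundaries satisfy $\operatorname{vol}(\Sigma\cap B_R)\le CR^m$. Since $2p>m$, we have $0\neq\omega\in\mathcal H^p(\Sigma)$. ∎

## 4. Theorem A for $m=2p\ge20$

We construct an ordered family of minimizing boundaries near a cylinder over a quartic cone, modelled on a Jacobi field that is cubic along the axis. We show that almost every member is smooth. The sign changes of the cubic then produce linked $p$-cycles on its two sides.

The use of Jacobi fields and barriers on cylindrical cones is inspired by [S2, Sz, ES]. The smoothness argument follows the strategy of Chodosh, Mantoulidis and Schulze [CMS]. Notation in this section is independent of the preceding ones, and $c,C$ denote positive constants.

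### 4.1. Facts about minimizing boundaries

A *minimizing set* is a subset of $\mathbb R^{m+1}$ that minimizes perimeter under compact perturbations. We take its open representative. We use the compactness theorem, De Giorgi's regularity theorem, and the flatness of minimizing cones in $\mathbb R^d$ for $d\le7$; see [Mag]. We also use three further results.

**(G1)** The regular part of a minimizing boundary is connected [BG]. Two nested minimizing sets coincide or have disjoint boundaries [S1].

**(G2)** [CMS, Theorem 1.5]. The *spine* of a cone is its space of translation symmetries. Let $\mathcal S^j(\Sigma)$ be the set of singular points at which every tangent cone has spine of dimension at most $j$. For any family of pairwise disjoint minimizing boundaries, $\dim_H\bigcup_\Sigma\mathcal S^j(\Sigma)\le j$.

**(G3)** [CMS, Lemmas 4.1 and 4.4, rescaled]. There are dimensional constants $\lambda>2$, $N>1$ and $c_*,\delta_*\in(0,1)$ with the following property. Let $\Sigma,\Sigma'$ be disjoint minimizing boundaries and $z\in\operatorname{sing}\Sigma$. The set $\mathcal R_\varrho$ of points of $\Sigma\cap\partial B_\varrho(z)$ with regularity scale at least $c_*\varrho$ is a nonempty compact subset of $\operatorname{reg}\Sigma$. Put $d(\varrho)=\varrho^{-1}\operatorname{dist}(\mathcal R_\varrho,\Sigma')$. Suppose the density ratios of $\Sigma$ in $B_\varrho(z)$ and $B_{2\varrho}(z)$ differ by at most $\delta_*$, and $\operatorname{dist}(z,\Sigma')\le\delta_*\varrho$. Then $d(N\varrho)\le N^{-\lambda}d(\varrho)$.

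### 4.2. The equation

Put $(k,q)=(p,0)$ if $p$ is even, and $(k,q)=(p-1,2)$ if $p$ is odd. Then $k\ge10$ is even, and $n:=2k-1\in\{19,23,27,\dots\}$. Write points of $\mathbb R^{2p+1}$ as $(x,y)\in\mathbb C^k\times\mathbb R^{1+q}$, with $y=(y_0,y')$. For $r=|x|>0$ set
$$f=1-\frac{2\,|\sum_jx_j^2|^2}{r^4},\qquad f_0=\frac{n-5}{n-1},\qquad h=f-f_0 .$$
This $f$ is the isoparametric function of Cartan and Nomizu. Note that $|h|<2$.

The group $G=U(1)\times SO(k)$ acts on $x$. Every unit vector is equivalent to some $\cos\vartheta\,e_1+i\sin\vartheta\,e_2$ with $0\le\vartheta\le\pi/4$, and there $f=-\cos4\vartheta$. So the orbits are the level sets of $(r,f)$. They have dimension $k$ if $f=-1$, and at least $2k-3$ otherwise.

The polynomial $g=|\sum x_j^2|^2$ satisfies $|\nabla g|^2=16r^2g$ and $\Delta g=16r^2$. Hence
$$r^2|\nabla h|^2=a(h),\qquad r^2\Delta h=-4(n-1)h-16f,\qquad\text{where }a(\sigma)=16\big(1-(f_0+\sigma)^2\big).$$

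For a function $u(r,y)$, let $D$ denote differentiation in $(r,y)$. The Euclidean Laplacian is $\Delta u=u_{rr}+nu_r/r+\Delta_yu$. Define
$$Lu=r^2\Delta u+ru_r+4(n-1)u,$$
$$\mathcal M[u]=a(u)Lu+r^2|Du|^2\big(r^2\Delta u+4(n+3)u+16f_0\big)-r^4D^2u(Du,Du).$$
For $F=h-u$ we have $|\nabla F|^2=a(h)/r^2+|Du|^2$ and
$$\nabla^2F(\nabla F,\nabla F)=-16fa(h)/r^4+a(h)u_r/r^3-D^2u(Du,Du).$$
It follows that
$$r^4\big(|\nabla F|^2\Delta F-\nabla^2F(\nabla F,\nabla F)\big)=-\mathcal M[u]\qquad\text{on }\{h=u\}.\tag{4}$$
So wherever $\mathcal M[u]\ne0$, we have $\nabla F\neq0$ on $\{h=u\}$. There the mean curvature of $\partial\{h<u\}$, defined as the divergence of the outer unit normal, has the sign of $-\mathcal M[u]$.

The expression $\mathcal M[u]$ is a constant-coefficient polynomial in the jet
$$Ju=(u,\ rDu,\ r^2D^2u),$$
and we also write it as $\mathcal M(Ju)$. It has no constant term, and its linear part is $a(0)L$, with $a(0)>0$. Moreover
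$$Lr^{-\gamma}=\chi(\gamma)r^{-\gamma},\qquad\chi(\gamma)=\gamma^2-n\gamma+4(n-1).$$
Let $\kappa$ be the smaller root of $\chi$, and put
$$\beta=\frac n2+3,\qquad\alpha=\beta\Big(1-\frac3\kappa\Big),\qquad j_\beta=r^\beta J(r^{-\beta}).$$
The jet $j_\beta$ is constant.

**Lemma 4.1.**

1. *The number $\kappa$ is irrational, and $4<\kappa<6$.*
2. *We have $\beta>2\kappa$, $\ \kappa<\alpha<\beta-2$, $\ \chi(\alpha)<0$ and $\chi(\beta)<0$.*
3. *We have $\mathcal M(\sigma j_\beta)=-\sigma Q(\sigma)$, where $Q$ is a quadratic polynomial that is positive on $\mathbb R$.*

*Proof.* (1) We have $\chi(4)=12>0>32-2n=\chi(6)$. The discriminant $(n-8)^2-48$ is odd. It equals $73$ for $n=19$. For $n\ge23$ it lies strictly between the consecutive odd squares $(n-10)^2$ and $(n-8)^2$. So it is never a square.

(2) Since $\beta\ge12.5$, we have $\beta>2\kappa$ and $\beta-\alpha=3\beta/\kappa>2$. Also
$$X:=-\chi(\beta)=(n^2-16n-20)/4>0.$$
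The inequality $\alpha>\kappa$ means $\beta>\kappa^2/(\kappa-3)$, and the right side decreases for $\kappa\in(3,6)$. There are three cases.

- If $n=19$, then $\chi(5)>0$, so the right side is less than $12.5=\beta$.
- If $n=23$, then $\chi(4.5)>0$, so it is less than $13.5<\beta$.
- If $n\ge27$, it is less than $16<\beta$.

Convexity of $\chi$ now gives $\chi(\alpha)<0$.

(3) Substitution gives
$$Q(\sigma)=16X(1-f_0^2)-16f_0(2X+\beta^2)\sigma+(\beta^2-16)(X+\beta^2)\sigma^2 .$$
Its discriminant is negative exactly when
$$\frac{(n-5)^2}{2(n-3)}\Big(4+\frac{\beta^4}{X(X+\beta^2)}\Big)<\beta^2-16 .$$
The first factor is at most $(n-6)/2$. The second is less than $21$, because $17X-\beta^2=4n^2-71n-94>0$ for $n\ge19$. Finally, $\beta^2-16-\frac{21}2(n-6)=\frac14(n-14)(n-16)>0$. ∎

### 4.3. Barriers

Let $\gamma\in[0,\kappa)\cup\{\alpha\}$, $s>0$ and $y^*\in\mathbb R^{1+q}$. Unless stated otherwise, $y^*=0$. Put $\tau=(s^2+|y-y^*|^2)^{1/2}/r$ and
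$$\Phi_{\gamma,s}=r^{-\gamma}\big(\mu\tau^{\beta-\gamma}+\operatorname{sgn}(\gamma-\kappa)\big),\qquad\Psi_{\gamma,s}=r^{-\gamma}\big(\mu\tau^{\beta-\gamma}+1\big).$$

**Lemma 4.2.** *One can fix $\mu=\mu(\gamma)>0$ so that, uniformly in $s$ and $y^*$,*
$$|J\Phi|\le C\Psi,\qquad L\Phi\le-c\Psi,\qquad J\Phi/\Psi\to j_\beta\ \text{ as }\tau\to\infty .$$

*Proof.* Let $b=\beta-\gamma>2$. Then $r^{-\gamma}\tau^b=r^{-\beta}(s^2+|y-y^*|^2)^{b/2}$, so
$$J(r^{-\gamma}\tau^b)=r^{-\gamma}\big(\tau^bj_\beta+O(\tau^{b-1}+\tau^{b-2})\big).$$
This gives the first and third claims. For the second,
$$r^\gamma L\Phi\le-|\chi(\gamma)|-\mu X\tau^b+C\mu\tau^{b-2}\le-|\chi(\gamma)|-\tfrac12\mu X\tau^b+C'\mu ,$$
with $C'$ independent of $\mu$. Take $\mu=|\chi(\gamma)|/(2C')$. ∎

**Lemma 4.3.** *There is $\delta_0>0$ with the following property. Let either $\gamma=0$ and $s>0$, or $\gamma=\alpha$ and $s\ge1$. Suppose $0<\eta\le\delta_0$, and $\Theta(r,y)$ satisfies $|J\Theta|\le\delta_0$ and $|\mathcal M[\Theta]|\le\delta_0\eta\Psi$. Then, for each choice of sign,*
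$$\pm\mathcal M[\Theta\pm\eta\Phi]<0\qquad\text{wherever }|\Theta\pm\eta\Phi|\le2 .$$

*Proof.* At points where $\eta\Psi\le b_0\le1$, Taylor's formula and Lemma 4.2 give
$$\pm\mathcal M[\Theta\pm\eta\Phi]\le\eta\Psi\big(\delta_0-c\,a(0)+C(\delta_0+b_0)\big).$$
Fix $b_0>0$ so that this is negative for all small $\delta_0$.

At the other points, $\Psi\ge b_0/\delta_0$. In both cases of the lemma $r^{-\gamma}\le\tau^\gamma$. Hence $\tau\to\infty$ uniformly at these points as $\delta_0\to0$, and $J\Phi=\Psi(j_\beta+o(1))$. The bound $|\Theta\pm\eta\Phi|\le2$ then gives $b_0\le\eta\Psi\le3$. By Lemma 4.1(3),
$$\pm\mathcal M[\Theta\pm\eta\Phi]=-\eta\Psi\,Q(\pm\eta\Psi)+o(1),$$
which is negative for small $\delta_0$. ∎

### 4.4. Approximate solutions

For $t\in[-1,1]$ put
$$P(y)=y_0^3-3y_0-|y'|^2,\qquad w_t=P+t-\frac{r^2\Delta_yP}{\chi(\kappa-2)},\qquad U_1=r^{-\kappa}w_t .$$
Then $LU_1=0$.

Let $\mathcal P_i$ be the span of the functions $r^{d-i\kappa}y^et^l$, where $d,l\ge0$ are integers, $e$ is a multi-index, and $d+|e|+3l\le3i$. The components of $J$ preserve $\mathcal P_i$, and $\mathcal P_i\mathcal P_j\subset\mathcal P_{i+j}$. On $\mathcal P_i$ the operator $L$ is triangular with respect to the degree in $y$, with diagonal entries $\chi(i\kappa-d)$. The roots of $\chi$ are $\kappa$ and $n-\kappa$, and $\kappa$ is irrational. So $L$ is invertible on $\mathcal P_i$ for $i\ge2$.

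Fix an integer $i_0\ge\beta/\kappa$. If $U_j\in\mathcal P_j$, the coefficient of $\varepsilon^i$ in $\mathcal M[\sum_j\varepsilon^jU_j]$ is $a(0)LU_i$ plus an element of $\mathcal P_i$ determined by $U_1,\dots,U_{i-1}$. We can therefore choose $U_2,\dots,U_{i_0}$ so that these coefficients vanish for all $i\le i_0$.

Put
$$\rho=(1+r^2+|y|^2)^{1/2},\qquad\psi=\varepsilon\rho^3r^{-\kappa}.$$
Then $|J\psi|\le C\psi$. Each fixed $U\in\mathcal P_i$ satisfies $|\varepsilon^iU|\le C\psi^i$ and $|\varepsilon^i\partial_tU|\le C\varepsilon r^{-\kappa}\psi^{i-1}$.

Let $\zeta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $0<\delta\le1$ define
$$\Theta_t=\zeta(\psi/\delta)\sum_{i\le i_0}\varepsilon^iU_i .$$
With constants independent of $\varepsilon,\delta,t$, we have $|J\Theta_t|\le C\min(\psi,\delta)$ and
$$\Theta_t=\zeta(\psi/\delta)\,\varepsilon r^{-\kappa}\big(w_t+O(\delta\rho^3)\big),\qquad\partial_t\Theta_t=\zeta(\psi/\delta)\,\varepsilon r^{-\kappa}\big(1+O(\delta)\big).\tag{5}$$
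Fix $\delta$ so small that $|J\Theta_t|\le\delta_0$, the first error in (5) is at most $\frac14$ for $\rho\le5$, and the second is at most $\frac12$.

The error $\mathcal M[\Theta_t]$ is $O(\psi^{i_0+1})$ where $\psi\le\delta/2$. It is bounded where $\delta/2\le\psi\le\delta$, and zero elsewhere. Since $3\beta/\kappa=\beta-\alpha$, for all $s\ge1$ we get
$$|\mathcal M[\Theta_t]|\le C\psi^{\beta/\kappa}=C\varepsilon^{\beta/\kappa}\rho^{\beta-\alpha}r^{-\beta}\le C\varepsilon^{\beta/\kappa}\Psi_{\alpha,s}.$$
As $\beta/\kappa>2$, Lemma 4.3 applies with $\eta=\varepsilon^2$ when $\varepsilon$ is small. Thus
$$\pm\mathcal M[\Theta_t\pm\varepsilon^2\Phi_{\alpha,s}]<0\quad\text{on }\{h=\Theta_t\pm\varepsilon^2\Phi_{\alpha,s}\},\qquad s\ge1,\ |t|\le1.\tag{6}$$
We fix such an $\varepsilon$. We also take it small enough for the inequalities in §4.7, which are uniform in $t$.

### 4.5. An ordered family of minimizers

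Define the disjoint open sets
$$E_t^-=\{h<\Theta_t-\varepsilon^2\Phi_{\alpha,1}\},\qquad E_t^+=\{h>\Theta_t+\varepsilon^2\Phi_{\alpha,1}\}.$$
Their closures avoid the axis $\{r=0\}$. Their boundaries are smooth by (4) and (6). By (5), $E_t^-$ increases with $t$.

**Lemma 4.4.** *There are $G\times SO(q)$-invariant minimizing sets $E_t$, increasing in $t\in[-1,1]$, with $E_t^-\subset E_t$ and $E_t\cap E_t^+=\emptyset$. The boundaries $\Sigma_t=\partial E_t$ are pairwise disjoint.*

*Proof.* We use sub-calibrations, as in [DP]. We have $\partial_s\Phi_{\alpha,s}>0$, and $\Phi_{\alpha,s}\to\infty$ as $s\to\infty$. So the hypersurfaces $\{h=\Theta_t-\varepsilon^2\Phi_{\alpha,s}\}$, $s\ge1$, smoothly foliate $\overline{E_t^-}$. Let $Y$ be their unit normal field, pointing outward along $\partial E_t^-$. By (4) and (6), $\operatorname{div}Y<0$.

Let $F$ minimize perimeter among the sets that agree with $E_t^-$ outside $B_R$. The divergence theorem on $E_t^-\setminus F$ gives
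$$\operatorname{Per}(F\cup E_t^-;B_{R+1})-\operatorname{Per}(F;B_{R+1})\le\int_{E_t^-\setminus F}\operatorname{div}Y .$$
Hence $E_t^-\subset F$, up to a null set. The same argument for the complement of $F$, using the upper barriers, gives $F\cap E_t^+=\emptyset$.

Recall that
$$\operatorname{Per}(F\cap F')+\operatorname{Per}(F\cup F')\le\operatorname{Per}(F)+\operatorname{Per}(F').$$
So the minimizers are closed under intersection, and the one of least volume in $B_R$ is contained in all the others. Call it $E_{t,R}$. It is unique, hence invariant.

Let $t\le t'$ and $R\le R'$. The intersection of $E_{t,R}$ and $E_{t',R'}$ is a competitor for the first problem, and their union is a competitor for the second. By the same inequality both are minimizers, so $E_{t,R}\subset E_{t',R'}$. The limits $E_t=\lim_{R\to\infty}E_{t,R}$ are minimizing, invariant, ordered, and lie between the barriers.

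Now let $t<t'$. On any region $\{|y|\le Kr\}$ we have $\psi\to0$ as $r\to\infty$. So there, for large $r$, (5) gives
$$(\Theta_{t'}-\varepsilon^2\Phi_{\alpha,1})-(\Theta_t+\varepsilon^2\Phi_{\alpha,1})\ge\tfrac12\varepsilon(t'-t)r^{-\kappa}-C_Kr^{-\alpha}.\tag{7}$$
This is eventually positive because $\alpha>\kappa$. Thus $E_{t'}^-$ meets $E_t^+$, and $E_t\ne E_{t'}$. By (G1) the boundaries are disjoint. ∎

### 4.6. Almost every $\Sigma_t$ is smooth

By the barriers, $R^{-1}E_t\to\{h<0\}$ in $L^1_{\rm loc}$ as $R\to\infty$, uniformly in $t$. By De Giorgi's theorem, the boundaries converge smoothly away from the axis. So for each $K$, in the region where $|y|\le Kr$ and $r$ is large,
$$E_t=\{h<u_t(r,y)\},\qquad\mathcal M[u_t]=0,\qquad Ju_t\to0\ \text{ as }r\to\infty,\tag{8}$$
uniformly in $t$.

**Lemma 4.5.** *For every $\theta>1$ there are $c>0$ and a point $(r_0,0)$ in the interior of such a region with*
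$$u_{t'}(r_0,0)-u_t(r_0,0)\ge c\,(t'-t)^\theta\qquad\text{for all }t<t'.$$

*Proof.* Choose $\gamma\in(0,\kappa)$ with $1+\frac{\kappa-\gamma}{\alpha-\kappa}\le\theta$, and put $\phi=-\Phi_{\gamma,s}$. Then $\{\phi\ge0\}=\{\tau\le K\}$ for some $K=K(\gamma)$. On this set $r\ge s/K$ and $|y|\le Kr$. So (7) and (8) hold there if $s$ is large.

The function $v=u_{t'}-u_t$ is positive and solves the linear equation
$$\tilde Lv:=\Big(\int_0^1d\mathcal M(Ju_t+\sigma Jv)\,d\sigma\Big)Jv=0 .$$
As $s\to\infty$, the coefficients of this linear function of the jet tend to those of $a(0)L$, uniformly on $\{\phi\ge0\}$. By Lemma 4.2 we can fix $s$, independently of $t,t'$, so that $\tilde L$ is elliptic and $\tilde L\phi>0$ on this set.

It follows that $\phi/v$ has no positive local maximum. Indeed, at such a maximum with value $\sigma$, the function $\sigma v-\phi$ would have a local minimum equal to $0$. This contradicts $\tilde L(\sigma v-\phi)<0$.

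Fix $r_0$ with $\phi(r_0,0)>0$, and let $R=C_1(t'-t)^{-1/(\alpha-\kappa)}$. If $C_1$ is large, then $R>r_0$, and (7) gives $v\ge c(t'-t)R^{-\kappa}$ on $\{\phi\ge0,\ r=R\}$. Also $\phi\le R^{-\gamma}$ there. The maximum of $\phi/v$ over the compact set $\{\phi\ge0,\ r\le R\}$ is attained at $r=R$. Therefore
$$v(r_0,0)\ge c\,(t'-t)R^{\gamma-\kappa}\ge c\,(t'-t)^\theta .\qquad∎$$

**Lemma 4.6.** *Let $z\in\operatorname{sing}\Sigma_t$ and $\theta>1$, and let $\lambda>2$ be as in (G3). There is $C=C(t,z,\theta)$ such that*
$$|t'-t|^\theta\le C\operatorname{dist}(z,\Sigma_{t'})^\lambda\qquad\text{for all }t'.$$

*Proof.* It suffices to treat small $d_0=\operatorname{dist}(z,\Sigma_{t'})>0$. By monotonicity, the density condition in (G3) holds for all $\varrho$ up to some $\varrho_0>0$. Let $j$ be maximal with $d_0\le\delta_*N^{-j}\varrho_0$. Then $d(N^{-j}\varrho_0)\le2$, and $j$ applications of (G3) give
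$$\operatorname{dist}(\mathcal R_{\varrho_0},\Sigma_{t'})\le2\varrho_0N^{-j\lambda}\le Cd_0^\lambda .$$

Let $o\in\operatorname{reg}\Sigma_t$ be a point with $(r,y)=(r_0,0)$, where $r_0$ comes from Lemma 4.5. By (G1), $o$ and $\mathcal R_{\varrho_0}$ lie in a connected open set $\Omega\Subset\operatorname{reg}\Sigma_t$. By compactness and (G1), $E_{t'}\to E_t$ as $d_0\to0$. So near $\Omega$, the hypersurface $\Sigma_{t'}$ is the normal graph of a small, nowhere vanishing function. This function solves a linear uniformly elliptic equation with bounded coefficients. Harnack's inequality gives $\operatorname{dist}(o,\Sigma_{t'})\le Cd_0^\lambda$.

The functions $h-u_{t'}$ are uniformly Lipschitz near $o$ and vanish on $\Sigma_{t'}$. Hence $|u_{t'}-u_t|(r_0,0)\le Cd_0^\lambda$. Now apply Lemma 4.5. ∎

**Lemma 4.7.** *There is a set $Z$ with $\dim_HZ\le2$ that contains a singular point of every singular $\Sigma_t$.*

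*Proof.* A singular point with $x=0$ can be rotated by $SO(q)$ into a fixed subspace $Z_0$ of dimension at most $2$.

Let $z=(x,y)$ be singular with $x\ne0$, and let $\mathbf C$ be a tangent cone at $z$. It is not flat. It is invariant under the isotropy group of $z$, and under translations by the tangent space $T$ of the $G$-orbit. If $f(x)>-1$, then $\dim T^\perp\le4+q\le6$, which would make $\mathbf C$ flat. So $f(x)=-1$, and we may assume $x=re_1$.

Now $\dim T=k$ and $\mathbf C=T\times\mathbf C'$, with $\mathbf C'\subset W_1\oplus W_0$, where
$$W_1=i\,\operatorname{span}_{\mathbb R}(e_2,\dots,e_k),\qquad W_0=\mathbb Re_1\times\mathbb R^{1+q}.$$
The group $SO(k-1)$ preserves $\mathbf C'$. It acts irreducibly on $W_1$ and trivially on $W_0$. So the spine $S$ of $\mathbf C'$ either contains $W_1$ or lies in $W_0$. The first case would make $\mathbf C'$ flat, since $\dim W_0\le4$. Thus $S\subset W_0$.

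Suppose $S$ had codimension at most $1$ in $W_0$. Then $\mathbf C'$ would be a cylinder over a rotationally symmetric minimal cone in $W_1\oplus\mathbb R$. The link of such a cone is a union of parallels, and only the equator is minimal. So $\mathbf C'$ would again be flat. Hence $\dim S\le q\le2$, and $z\in\mathcal S^{k+2}(\Sigma_t)$.

Let $Z_1$ be the set of all singular points of the form $(re_1,y)$ with $r>0$, over all $t$. By (G2), $\dim_H(G\cdot Z_1)\le k+2$. Locally, $G\cdot Z_1$ is bi-Lipschitz to the product of $Z_1$ with a $k$-dimensional ball. So $\dim_HZ_1\le2$. Take $Z=Z_0\cup Z_1$. ∎

**Proposition 4.8.** *For almost every $t$, the hypersurface $\Sigma_t$ is smooth.*

*Proof.* Fix $1<\theta<\lambda/2$. Let $\mathcal T$ be the set of $t$ for which $\Sigma_t$ is singular. For $t\in\mathcal T$ choose $z(t)\in Z\cap\operatorname{sing}\Sigma_t$. By Lemma 4.6,
$$|t'-t|\le C_t|z(t')-z(t)|^{\lambda/\theta}\qquad\text{for }t,t'\in\mathcal T.$$
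For each integer $j$, the set $\{t\in\mathcal T:C_t\le j\}$ is thus the image of a subset of $Z$ under a Hölder map of exponent $\lambda/\theta$. So $\dim_H\mathcal T\le2\theta/\lambda<1$. ∎

### 4.7. Linked cycles

Fix $t$ such that $\Sigma=\Sigma_t$ is smooth, and write $E=E_t$. Choose $r_1\in(0,1]$, independent of $\varepsilon$ and $t$, such that
$$|w_t(r,y)-P(y^*)-t|\le\tfrac12\qquad\text{for }r\le r_1,\ |y-y^*|\le r_1,\ |y^*|\le3 .$$
On $\{r=r_1,\ |y|\le3\}$ both barrier functions are $O(\varepsilon)$. So for small $\varepsilon$,
$$\{r=r_1,\ f=\pm1,\ |y|\le3\}\subset E_t^\pm.\tag{9}$$

**Lemma 4.9.** *Let $|y^*|\le3$. If $P(y^*)\ge2$, then $\{0<r\le r_1,\ f=-1,\ y=y^*\}\subset E$. If $P(y^*)\le-2$, then $\{0<r\le r_1,\ f=1,\ y=y^*\}$ is disjoint from $\overline E$.*

*Proof.* We prove the first claim; the second follows by reversing all signs. Let $\mathcal C=\{r\le r_1,\ |y-y^*|\le r_1\}$. On $\mathcal C$ we have $w_t\ge\frac12$, so (5) gives $\Theta_t\ge\frac14\zeta(\psi/\delta)\varepsilon r^{-\kappa}$.

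Centre $\Phi_{0,s}$ at $y^*$ and put
$$b_s=-\varepsilon^{3/2}\Phi_{0,s}=\varepsilon^{3/2}(1-\mu\tau^\beta).$$
Lemma 4.3, with $\Theta=0$, gives $\mathcal M[b_s]>0$ on $\{h=b_s\}$.

We claim that for small $\varepsilon$ and all $s>0$,
$$b_s<\Theta_t-\varepsilon^2\Phi_{\alpha,1}\qquad\text{on }\partial\mathcal C\cap\{r>0\}.\tag{10}$$
Fix a small $r_2<r_1$, independent of $\varepsilon$. At boundary points with $r\le r_2$ we have $|y-y^*|=r_1$. There the left side is at most $-c\varepsilon^{3/2}r^{-\beta}$, and the right side is at least $-C\varepsilon^2r^{-\beta}$. Where $r\ge r_2$, the left side is at most $\varepsilon^{3/2}$, and the right side is at least $c\varepsilon-C\varepsilon^2$. This proves (10).

The sets $N_s=\{h\le b_s\}\cap\mathcal C$ are compact and avoid the axis. They decrease as $s$ increases, and are empty for large $s$. Suppose some $N_s$ is not contained in $E$, and take the largest such $s$. Then $\{h<b_s\}\cap\mathcal C\subset E$. By (10), the hypersurface $\{h=b_s\}$ touches $\Sigma$ from inside $E$ at an interior point of $\mathcal C$. Its mean curvature there is nonnegative, which contradicts $\mathcal M[b_s]>0$.

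So $N_s\subset E$ for all $s>0$. On $\{y=y^*\}$ we have $b_s\to\varepsilon^{3/2}>0$ as $s\to0$. Since $h<0$ where $f=-1$, the lemma follows. ∎

Next we choose cycles $c_1\subset\{f=-1\}$ and $c_2\subset\{f=1\}$ in $S^{2k-1}$ with linking number $\pm1$. Both cases use that $k$ is even.

- If $q=0$, let $O$ be a skew-symmetric orthogonal $k\times k$ matrix. Let $c_1,c_2$ be the unit spheres of the complementary subspaces $\mathbb R^k$ and $\{\xi+iO\xi:\xi\in\mathbb R^k\}$. Both have dimension $k-1$.
- If $q=2$, let $c_1=\{f=-1\}\cong(S^1\times S^{k-1})/\pm1$, which is orientable of dimension $k$. Let $c_2\cong S^{k-2}$ be the boundary of the disc
$$\{\cos\vartheta\,e_1+i\sin\vartheta\,\xi:\ \xi\in S^{k-1},\ \xi\perp e_1,\ 0\le\vartheta\le\pi/4\}.$$
This disc meets $c_1$ only at $e_1$, and transversally.

Let $\hat c_i\subset\mathbb C^k$ be the cone of radius $r_1$ over $c_i$. In $\mathbb R^{1+q}$ put
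$$D_1=[-1,2]\times\{0\},\qquad D_2=[-2,1]\times\{|y'|\le2\},$$
omitting the second factors if $q=0$. Both sets lie in $\{|y|\le3\}$. We have $P=2$ at the two endpoints of $D_1$, and $P\le-2$ on $\partial D_2$.

The cycles $\Gamma_i=\partial(\hat c_i\times D_i)$ both have dimension $p$. By (9) and Lemma 4.9, $\Gamma_1\subset\overline E$ and $\Gamma_2\cap E=\emptyset$. They are disjoint, since $\hat c_1\cap\hat c_2=\{0\}$ and $\partial D_1\cap\partial D_2=\emptyset$.

The cycle $\Gamma_1$ meets the chain $\hat c_2\times D_2$ only at $x=0$, $y=(-1,0)$, and this $y$ is interior to $D_2$. The local intersection number is, up to sign, that of $\hat c_1$ and $\hat c_2$ in $\mathbb C^k$. Therefore
$$\operatorname{lk}(\Gamma_1,\Gamma_2)=\pm\operatorname{lk}(c_1,c_2)=\pm1 .$$
Since $\Sigma$ is smooth, small isotopies move $\Gamma_1$ into $E$ and $\Gamma_2$ into $\mathbb R^{2p+1}\setminus\overline E$. They do not change the linking number.

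### 4.8. The harmonic form

Let $\Omega_1,\Omega_2$ be closed $(p+1)$-forms Poincaré dual to $\Gamma_1,\Gamma_2$, with compact supports in $E$ and in $\mathbb R^{2p+1}\setminus\overline E$ respectively. Since $H_c^{p+1}(\mathbb R^{2p+1})=0$, we can write $\Omega_i=d\varphi_i$ with $\varphi_i$ compactly supported. The restrictions of $\varphi_1,\varphi_2$ to $\Sigma$ are closed and compactly supported. By Stokes' theorem,
$$\int_\Sigma\varphi_1\wedge\varphi_2=\int_E\Omega_1\wedge\varphi_2=\int_{\mathbb R^{2p+1}}\Omega_1\wedge\varphi_2=\pm\operatorname{lk}(\Gamma_1,\Gamma_2)\ne0 .$$
So $\Sigma$ has nonzero intersection form.

We finish with a standard argument; see [An]. By the Hodge–Kodaira decomposition, $\varphi_1|_\Sigma=\omega+\lim_j d\xi_j$ in $L^2$, where $\omega\in\mathcal H^p(\Sigma)$ and the $\xi_j$ are smooth and compactly supported. Since $\int_\Sigma d\xi_j\wedge\varphi_2=0$, we get $\int_\Sigma\omega\wedge\varphi_2\neq0$. Hence $\omega\ne0$, and Theorem A is proved. ∎
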